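\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\cf{{\mathcal F}}
\def\cq{{\mathcal Q}}
\def\cw{{\mathcal W}}
\def\ca{{\mathcal A}}
\def\cg{{\mathcal G}}
\def\ls{\lesssim}
\def\BMO{{\mathrm{BMO}}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Weak Hardy Spaces Associated with Ball Quasi-Banach Function Spaces:
Necessary and Sufficient Conditions for Real Interpolation and for the
$g_\lambda^*$-Function Characterization
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B25, 46B70, 46E30.
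\endgraf{\it Key words and phrases.} Ball quasi-Banach function space, weak Hardy space,
$K$-functional, BMO, Littlewood--Paley function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad
We determine all ball quasi-Banach function spaces $X$ on $\rn$ for which the identity
$(H_X,L^\infty)_{\theta,\infty}=WH_{X^{1/(1-\theta)}}$ of Wang, Yang, Yuan and Zhang holds
non-trivially. They are exactly the spaces satisfying a doubling condition for unions of balls.
No maximal inequality, convexity or concavity is needed, and the same condition characterizes the
validity of $K(t,f;H_X,L^\infty)\sim K(t,M_Nf;X,L^\infty)$, where $M_N$ is the grand maximal operator.
We show that $L^\infty$ can be replaced by BMO if and only if $X$ satisfies an $A_\infty$ condition,
and we compute the $K$-functional of $(H_{X_0},H_{X_1})$ for two unrelated spaces under a scalar
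maximal inequality. We also find the exact range of $\lambda$ in the $g_\lambda^*$-function
characterization of $WH_X$. It is an open half-line, whose endpoint is determined by the overlap of
dilates of disjoint cubes. This endpoint is computed for all Lebesgue spaces with Muckenhoupt weights.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Weak Hardy spaces arise naturally in real interpolation. Fefferman, Rivi\`ere and Sagher \cite{FRS}
proved that
$$(H^p,L^\infty)_{\theta,q}=H^{p/(1-\theta),q},$$
and for $q=\infty$ the right-hand side is a weak Hardy space. Hanks \cite{H} showed that $L^\infty$
may be replaced by BMO. Weighted Hardy spaces, including those with merely doubling weights, were
studied by Str\"omberg and Torchinsky \cite{ST}. Interpolation of variable Hardy spaces with
$L^\infty$ was carried out by Zhuo et al. \cite{ZYY} and Liu et al. \cite{LYY}, following the work of
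Kempka and Vyb\'iral \cite{KV} on variable Lebesgue spaces.

Sawano et al. \cite{SHYY} placed many such theories in one framework by attaching a Hardy space
$H_X$ to a ball quasi-Banach function space $X$. Its weak counterpart $WH_X$ was introduced in
\cite{ZWYY}. Wang, Yang, Yuan and Zhang \cite{WYYZ} then characterized $WH_X$ by Littlewood--Paley
functions and proved that
\begin{equation}\label{e-old}
(H_X,L^\infty)_{\theta,\infty}=WH_{X^{1/(1-\theta)}},\qquad\theta\in(0,1).
\end{equation}
They assume a Fefferman--Stein vector-valued inequality, convexity and concavity of $X$, and maximal
inequalities on both a weak space and an associate space. Sun et al. \cite{SYY} extended
\eqref{e-old} to spaces of homogeneous type, in a framework which still rests on the vector-valued
inequality and on a maximal inequality on an associate space. All these conditions are only
sufficient. For the different, analytic, Hardy-type spaces on the circle, necessary and sufficient
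conditions were studied by Rutsky \cite{R}.

Our first aim is to find the exact scope of \eqref{e-old}. We prove in Theorem \ref{t-inf} that it
holds, with non-zero spaces, \emph{if and only if}
$$\|\mathbf 1_{\bigcup_j2B_j}\|_X\le C\|\mathbf 1_{\bigcup_jB_j}\|_X$$
for all finite families of balls. Under this condition we obtain the $K$-functional itself, and hence
all the spaces $(H_X,L^\infty)_{\theta,q}$. The main point is to bound the bad part of a
Calder\'on--Zygmund decomposition by a supremum over the Whitney cubes, instead of the usual sum.
Theorem \ref{t-bmo} shows that the corresponding identity with BMO holds \emph{if and only if} $X$
satisfies a stronger condition of $A_\infty$ type. Neither theorem has any standing hypothesis on $X$.
Theorem \ref{t-pair} gives the $K$-functional of a general couple $(H_{X_0},H_{X_1})$.

Our second aim is to find the exact range of $\lambda$ in the $g_\lambda^*$-function characterization.
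With $p_-$ and $p_+$ the exponents in its maximal inequalities, the range in \cite{WYYZ} is
$$\lambda>\max\left\{\frac2{\min\{1,p_-\}},\ 1-\frac2{\max\{1,p_+\}}+\frac2{\min\{1,p_-\}}\right\}.$$
For $H_X$, Chang et al. \cite{CWYZ} later reached a range of the classical form
$\lambda>\max\{1,2/p_-\}$. They used the change of angle estimate of Martell and
Prisuelos-Arribas \cite{MP}, a weighted version of that of Auscher \cite{A}. That estimate is sharp
over a whole Muckenhoupt class, but need not be sharp for a given space. We define a geometric index
$\lambda_X\le\max\{1,2/p_-\}$ and prove in Theorem \ref{t-g} that $g_\lambda^*$ characterizes $WH_X$
\emph{if and only if} $\lambda>\lambda_X$. Here we keep one of the hypotheses of \cite{WYYZ}, namely
Assumption \ref{as}, in order to quote the area function theorem of \cite{CWYZ}. The comparison
between $g_\lambda^*$ and the area function needs only the $A_\infty$ condition.

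The article is arranged in the following way.

Section \ref{s2} contains the definitions, the two conditions on $X$ and two elementary lemmas.

Section \ref{s3} is devoted to the three interpolation theorems.

In Section \ref{s4}, we determine the range of $\lambda$.

In Section \ref{s5}, we turn to concrete spaces. For instance, if $X=L^p(|x_1|^\tau\,dx)$ with
$2<p<2(1+\tau)$, then the exact range is $\lambda>1+\frac1n[\frac{2(1+\tau)}p-1]$, whereas the range
of classical form is $\lambda>\frac{2(1+\tau)}p$.

We close with some notation. All function spaces are over $\rn$. We write $f\ls g$ if $f\le Cg$ with
$C$ depending only on the spaces and the fixed parameters, and $f\sim g$ if $f\ls g\ls f$. An equality
of spaces includes the equivalence of their quasi-norms. Balls are open and dyadic cubes are
half-open. For a ball or a cube $B$, we denote by $x_B$ its center, by $\ell_B$ its radius or side
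length, and by $aB$ its concentric dilate, and we let
$$m_B(x):=(1+|x-x_B|/\ell_B)^{-1}.$$
The $k$-th dyadic ancestor of a dyadic cube $Q$ is $Q^{(k)}$. The uncentered Hardy--Littlewood
maximal operator is $\cm$, and $\cm^{(r)}h:=[\cm(|h|^r)]^{1/r}$. Finally,
$\varphi_t:=t^{-n}\varphi(\cdot/t)$ and $1/u+1/u'=1$.

\section{Preliminaries}\label{s2}

\begin{definition}[\cite{SHYY}]
A \emph{ball quasi-Banach function space} is a quasi-Banach space $X$ of measurable functions,
identified almost everywhere, such that $\mathbf 1_B\in X$ for every ball $B$, $|g|\le|h|$ implies
$\|g\|_X\le\|h\|_X$, and $0\le h_k\uparrow h$ implies $\|h_k\|_X\uparrow\|h\|_X$ (the Fatou property).
Here $\|h\|_X:=\infty$ if $h\notin X$.
\end{definition}

Throughout, $X$ is such a space. We write
$$|E|_X:=\|\mathbf 1_E\|_X\quad\text{and}\quad\|h\|_{X^p}:=\||h|^p\|_X^{1/p}.$$
By the Aoki--Rolewicz theorem and the Fatou property, there is a $\nu\in(0,1]$ with
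\begin{equation}\label{e-ar}
\Big\|\sum_k|h_k|\Big\|_X^\nu\ls\sum_k\|h_k\|_X^\nu .
\end{equation}
For $p\in(0,\infty)$ and $q\in(0,\infty]$, the Lorentz-type space $X^{p,q}$ is given by
$$\|h\|_{X^{p,q}}:=\big\|\alpha\,|\{|h|>\alpha\}|_X^{1/p}\big\|_{L^q(d\alpha/\alpha)}
\sim\big\|\{2^i|\{|h|>2^i\}|_X^{1/p}\}_{i\in\zz}\big\|_{\ell^q}.$$
Thus $WX:=X^{1,\infty}$ is the weak space of \cite{WYYZ}, and $W(X^p)=X^{p,\infty}$.

\begin{definition}
Let $\cf_N$ be the set of all $\varphi\in\cs$ with
$\sum_{|\beta|\le N}\sup_x(1+|x|)^{N+n}|\partial^\beta\varphi(x)|\le1$. For $f\in\cs'$, let
$$M_Nf(x):=\sup\{|f*\varphi_t(x)|:\ t>0,\ \varphi\in\cf_N\}.$$
For a function space $Y$, let $H_Y$ be the space of all $f\in\cs'$ with
$\|f\|_{H_Y}:=\|M_Nf\|_Y<\infty$. In particular, $WH_X:=H_{WX}$ and $WH_{X^p}=H_{X^{p,\infty}}$.
\end{definition}

These are the definitions of \cite{WYYZ}. In each statement, all Hardy spaces are defined with the
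same $N$. The function $M_Nf$ is lower semicontinuous, and $M_Nf\le M_{N-1}f$. We use four standard facts.
\begin{itemize}
\item[(M1)] If $\zeta\in C_c^\infty(B)$ and $|\partial^\beta\zeta|\le\ell_B^{-|\beta|}$ for
$|\beta|\le N$, then $|\langle f,\zeta\rangle|\ls|B|\,m_B(x)^{-n-N}M_Nf(x)$ for every $x\in\rn$.
\item[(M2)] If $\varphi\in\cf_N$ and $|x-y|\ls t$, then $|f*\varphi_t(y)|\ls M_Nf(x)$. Hence
convergence in $H_X$ implies convergence in $\cs'$, and $\sum_if_i$ converges in $\cs'$ whenever
$\sum_iM_Nf_i$ is finite at some point.
\item[(M3)] If $f$ is a function, then $M_Nf\ls\cm f$ everywhere and $|f|\ls M_Nf$ almost everywhere.
\item[(M4)] For each $L>0$ and all sufficiently large $N$, there is a $C_0$ such that
$$M_{N-1}f(x)\le C_0\sup_{B\text{ a ball}}m_B(x)^L\inf_BM_Nf .$$
\end{itemize}
The first three follow directly from the definition. For (M4), fix $\Phi\in\cs$ with $\int\Phi=1$.
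For large $N$, one has the pointwise bound
$M_{N-1}f(x)\ls\sup_{y,t}|f*\Phi_t(y)|(1+|x-y|/t)^{-L}$; see the proof of
\cite[Theorem 2.1.4(d)]{G}. Now apply (M2).

For an open set $\Omega\ne\rn$, let $\cw(\Omega)$ be the family of maximal dyadic cubes $Q$ with
$\dist(Q,\Omega^\complement)\ge10\sqrt n\,\ell_Q$. These Whitney cubes partition $\Omega$. Moreover,
$4Q\subset\Omega$ and $\dist(y,\Omega^\complement)\sim\ell_Q$ for $y\in2Q$, so the cubes $2Q$ have
bounded overlap. We fix non-negative $\eta_Q\in C_c^\infty(2Q)$ with
$\sum_Q\eta_Q=\mathbf 1_\Omega$, $\eta_Q\gtrsim1$ on $Q$ and $|\partial^\beta\eta_Q|\ls\ell_Q^{-|\beta|}$.

We now introduce the two conditions on $X$. The second is modeled on the Muckenhoupt $A_\infty$
condition and on its version for families of cubes used by Diening \cite{D}.

\begin{definition}\label{d-cond}
(i) The space $X$ is \emph{doubling} if $|\bigcup_j2B_j|_X\ls|\bigcup_jB_j|_X$ for all finite
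families of balls.

(ii) For $\delta\in(0,1)$, let $\varepsilon_X(\delta)$ be the best constant in
$$|E|_X\le\varepsilon_X(\delta)\Big|\bigcup_{Q\in\cq}Q\Big|_X,$$
where $\cq$ is a finite family of disjoint dyadic cubes, $E\subset\bigcup_{Q\in\cq}Q$, and
$|E\cap Q|\le\delta|Q|$ for all $Q\in\cq$. We write $X\in A_\infty$ if $X$ is doubling and
$\varepsilon_X(\delta)\to0$ as $\delta\to0$.
\end{definition}

By the Fatou property, both inequalities extend to infinite families. If $X$ is doubling, iteration
gives a $d>0$ such that, for all families of balls or cubes,
\begin{equation}\label{e-d}
\Big|\bigcup_jaB_j\Big|_X\ls a^d\Big|\bigcup_jB_j\Big|_X,\qquad a\ge1.
\end{equation}
For an open set $\Omega$, let $\omega_\Omega:=\sup\{m_B:\ B\subset\Omega\text{ a ball}\}$, with
$\omega_\emptyset:=0$. Then $\omega_\Omega=1$ on $\Omega$ and
$\{\omega_\Omega>2^{-k}\}\subset\bigcup_{B\subset\Omega}2^kB$. Therefore \eqref{e-ar} and \eqref{e-d} yield
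\begin{equation}\label{e-om}
\|\omega_\Omega^L\|_X\ls|\Omega|_X,\qquad L>d.
\end{equation}

\begin{lemma}\label{l-a}
Let $X\in A_\infty$.
\begin{itemize}
\item[\rm(i)] One has $|\rn|_X=\infty$, and $\varepsilon_X(\delta)\ls\delta^\eta$ for some $\eta>0$.
\item[\rm(ii)] For each $\rho>0$, there is a $u\in(1,\infty)$ with the following property. If
$\Omega\ne\rn$ is open and $\|G\|_{L^u(Q)}\le|Q|^{1/u}$ for all $Q\in\cw(\Omega)$, then
$$|\{x\in\Omega:|G(x)|>s\}|_X\ls s^{-\rho}|\Omega|_X,\qquad s>0.$$
\item[\rm(iii)] There is a $\delta_1\in(0,1)$ such that, for any measurable set $O$, the union
$\Omega$ of all balls $B$ with $|B\setminus O|\le\delta_1|B|$ satisfies $|\Omega|_X\ls|O|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim follows from $0<|[0,1)^n|_X\le\varepsilon_X(2^{-kn})|[0,2^k)^n|_X$. For the
second, suppose that $|E\cap Q|\le2^{-n}\delta\delta'|Q|$. Take the maximal dyadic cubes $R\subset Q$
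with $|E\cap R|>2^{-n}\delta|R|$. They cover $E\cap Q$ up to a null set, satisfy
$|E\cap R|\le\delta|R|$, and have total measure at most $\delta'|Q|$. Hence
$\varepsilon_X(2^{-n}\delta\delta')\le\varepsilon_X(\delta)\varepsilon_X(\delta')$, and iteration
gives the power decay.

(ii) This is trivial for $s\le1$. For $s>1$, take $u\ge\rho/\eta$ and use the Chebyshev inequality
and (i) with $\delta=s^{-u}$.

(iii) It is enough to consider finitely many balls. Each contains a dyadic cube $R$ of comparable
size, and $|R\setminus O|\le C\delta_1|R|$. The union $D$ of these cubes satisfies
$|D|_X\ls|O|_X+\varepsilon_X(C\delta_1)|D|_X$. For small $\delta_1$, this gives $|D|_X\ls|O|_X$.
Now use \eqref{e-d}.
\end{proof}

We shall use the discrete Hardy inequality in the following form: for $\epsilon>0$,
$u\in(0,\infty]$ and $a_i\ge0$,
\begin{equation}\label{e-hardy}
\Big\|\Big\{\Big[\sum_i(2^{-\epsilon|i-j|}a_i)^\nu\Big]^{1/\nu}\Big\}_j\Big\|_{\ell^u}\ls\|\{a_i\}_i\|_{\ell^u}.
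\end{equation}

\begin{lemma}\label{l-layer}
Let $0<p_0<p<p_1<\infty$ and $q\in(0,\infty]$. Suppose that $G_i\ge0$ and
$|\{G_i>s\}|_X\le v_i\min\{s^{-p_0},s^{-p_1}\}$ for all $s>0$ and $i\in\zz$. Then
$$\Big\|\sum_i2^iG_i\Big\|_{X^{p,q}}\ls\|\{2^iv_i^{1/p}\}_i\|_{\ell^q}.$$
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $(1+\kappa)p_0<p<(1-\kappa)p_1$. For a suitable $c>0$, the set
$\{\sum_i2^iG_i>2^j\}$ is covered by the sets $E_{ij}:=\{G_i>c2^{j-i-\kappa|j-i|}\}$. Use the exponent
$p_1$ if $i\le j$ and $p_0$ if $i>j$. This gives
$2^{jp}|E_{ij}|_X\ls2^{-\epsilon|i-j|}2^{ip}v_i$ for some $\epsilon>0$. The lemma follows from
\eqref{e-ar} and \eqref{e-hardy} with $u=q/p$.
\end{proof}

The next assumption is implied by the hypotheses of \cite{WYYZ}. It is not used in Section \ref{s3}.
Recall that a \emph{ball Banach function space} is a normed ball quasi-Banach function space which
embeds continuously into $L^1(B)$ for every ball $B$.

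\begin{assumption}\label{as}
For some $s>0$, $X^{1/s}$ is a ball Banach function space and $\cm$ is bounded on its associate
space $(X^{1/s})'$.
\end{assumption}

\begin{remark}\label{r-as}
Under Assumption \ref{as}, apply the Rubio de Francia construction
$w:=\sum_{k\ge0}\cm^k|g|/(2\|\cm\|)^k$ to each $g$ of norm one in $(X^{1/s})'$. This gives a family
$\mathcal R$ of weights with uniformly bounded $A_1$ constants such that
\begin{equation}\label{e-rdf}
\|h\|_X^s\sim\sup_{w\in\mathcal R}\int_\rn|h|^sw .
\end{equation}
By the standard properties of $A_1$ weights \cite[Chapter V]{St}, it follows that $X\in A_\infty$
and that $\cm^{(r)}$ is bounded on $X$ for $r<s$.
\end{remark}

\section{Real interpolation}\label{s3}

For a couple $(A_0,A_1)$, let
\begin{align*}
K(t,f;A_0,A_1)&:=\inf\{\|f_0\|_{A_0}+t\|f_1\|_{A_1}:\ f=f_0+f_1\},\\
E(\alpha,f;A_0,A_1)&:=\inf\{\|f_0\|_{A_0}:\ f=f_0+f_1,\ \|f_1\|_{A_1}\le\alpha\},
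\end{align*}
with $\inf\emptyset:=\infty$. The space $(A_0,A_1)_{\theta,q}$ is defined by
$\|f\|_{\theta,q}:=\|t^{-\theta}K(t,f)\|_{L^q(dt/t)}$. We regard BMO as a space of functions with its
usual seminorm. \emph{In this section, $\theta\in(0,1)$, $q\in(0,\infty]$ and $p:=1/(1-\theta)$.}

We recall the relation between $K$ and $E$; see \cite[Chapter 7]{BL}. One has
$K(t,f)=\inf_{\alpha>0}[E(\alpha,f)+t\alpha]$. Hence $K(t,f)\sim t\alpha(t)$, where
$\alpha(t):=\inf\{\alpha>0:E(\alpha,f)\le t\alpha\}$. Thus $\|f\|_{\theta,q}$ is comparable to the
$L^{p,q}(0,\infty)$ quasi-norm of the non-increasing function $\alpha(\cdot)$. Its distribution
function at $\alpha$ lies between $E(2\alpha,f)/(2\alpha)$ and $E(\alpha,f)/\alpha$. Consequently,
\begin{equation}\label{e-E}
\|f\|_{\theta,q}\sim\big\|\{2^i[2^{-i}E(2^i,f)]^{1/p}\}_i\big\|_{\ell^q}.
\end{equation}
For the couple $(X,L^\infty)$, we have $E(\alpha,h)=\|(|h|-\alpha)_+\|_X$. So, with
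$v_i:=|\{|h|>2^i\}|_X$,
$$v_{i+1}\le2^{-i}E(2^i,h)\ls\Big[\sum_{k\ge0}(2^kv_{i+k})^\nu\Big]^{1/\nu}.$$
Since $p>1$, \eqref{e-hardy} and \eqref{e-E} show that, for every $X$,
\begin{equation}\label{e-lat}
(X,L^\infty)_{\theta,q}=X^{p,q}.
\end{equation}
Versions of \eqref{e-lat} appear in \cite{KV,WYYZ,SYY}.

\subsection{Interpolation between $H_X$ and $L^\infty$}

\begin{theorem}\label{t-inf}
For any ball quasi-Banach function space $X$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $X$ is doubling.
\item[\rm(ii)] For all sufficiently large $N$, $H_X\ne\{0\}$ and
$$K(t,f;H_X,L^\infty)\sim K(t,M_Nf;X,L^\infty),\qquad t>0,\ f\in\cs'.$$
\item[\rm(iii)] For all sufficiently large $N$ and all $\theta$ and $q$,
$$(H_X,L^\infty)_{\theta,q}=H_{X^{p,q}}\ne\{0\}.$$
\item[\rm(iv)] For some $\theta$, some $q$ and some $N\ge(n+1)/\theta$, the space $H_{X^{p,q}}$ is
non-zero and embeds continuously into $(H_X,\BMO)_{\theta,\infty}$.
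\end{itemize}
In particular, for any given $\theta$, the identity \eqref{e-old} holds with non-zero spaces for all
large $N$ if and only if $X$ is doubling.
\end{theorem}

The proof uses two lemmas. Let $N\ge2$ and $A\ge1$. We call $a\in\cs'$ an \emph{$A$-block} on a cube
or ball $Q$ if
$$|\langle a,\psi\rangle|\le|Q|\,\ell_Q^{N-1}\sup_{AQ}|\nabla^{N-1}\psi|,\qquad\psi\in\cs.$$
By the Taylor formula, a function supported in $AQ$, bounded by $1$ and with vanishing moments up to
order $N-2$ is a fixed multiple of an $A$-block.

\begin{lemma}\label{l-sum}
Let $\cq$ be a family of disjoint cubes or balls, and let $a_Q$ be an $A$-block on $Q$. Then, for
$x\notin\bigcup_{Q\in\cq}2AQ$, $\varphi\in\cf_N$ and $t>0$,
$$\sum_{Q\in\cq}|a_Q*\varphi_t(x)|\ls\sup_{Q\in\cq}m_Q(x)^{N-1}.$$
If, in addition, the $a_Q$ are functions with $\sum_Q|a_Q|\ls1$, then
$M_N(\sum_Qa_Q)\ls\sup_Qm_Q^{N-1}$ on all of $\rn$.
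\end{lemma}

\begin{proof}
We have $|\nabla^{N-1}\varphi_t(z)|\ls t(t+|z|)^{-n-N}$, and $|x-y|\sim|x-x_Q|\gtrsim\ell_Q$ for
$y\in AQ$. Hence
$$|a_Q*\varphi_t(x)|\ls\frac{|Q|\,\ell_Q^{N-1}\,t}{(t+|x-x_Q|)^{n+N}}
\ls m_Q(x)^{N-1}\int_Q\frac{t\,dy}{(t+|x-y|)^{n+1}}.$$
Since the sets $Q$ are disjoint, the last integrals have a bounded sum. This proves the first claim.
For the second, note that $\sup_Qm_Q\gtrsim1$ on $\bigcup_Q2AQ$ and use (M3) there.
\end{proof}

The next decomposition is that of \cite{FRS}; see also \cite[Chapter III]{St}. What matters here is
the form of the bound for $b$.

\begin{lemma}\label{l-cz}
Let $N\ge2$, $f\in\cs'$, and let $\Omega\ne\rn$ be open with $M_{N-1}f\le\alpha$ on
$\Omega^\complement$. For $Q\in\cw(\Omega)$, let $c_Q$ be the polynomial of degree at most $N-2$ for
which $b_Q:=(f-c_Q)\eta_Q$ annihilates all polynomials of degree at most $N-2$. Then $|c_Q|\ls\alpha$
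on $2Q$, and $b_Q$ is $C\alpha$ times a $2$-block on $Q$. The series $b:=\sum_Qb_Q$ converges in $\cs'$
and, with $g:=f-b$,
$$\|g\|_{L^\infty}\ls\alpha,\qquad M_Nb\ls\alpha\,\omega_\Omega^{N-1}\ \text{ on }\Omega^\complement.$$
\end{lemma}

\begin{proof}
Apply (M1) at a point of $\Omega^\complement$ within distance $C\ell_Q$ of $Q$. We get
\begin{equation}\label{e-test}
|\langle f,\zeta\rangle|\ls\alpha|Q|\max_{|\beta|\le N-1}\ell_Q^{|\beta|}\|\partial^\beta\zeta\|_{L^\infty},
\qquad\zeta\in C_c^\infty(2Q).
\end{equation}
Let $\{\pi_k\}$ be a real orthonormal basis of the polynomials of degree at most $N-2$ in
$L^2(\eta_Q\,dx/|Q|)$. Then $|\partial^\beta\pi_k|\ls\ell_Q^{-|\beta|}$ on $2Q$ and
$c_Q=|Q|^{-1}\sum_k\langle f,\eta_Q\pi_k\rangle\pi_k$. So $|c_Q|\ls\alpha$ on $2Q$.

If $T$ is the Taylor polynomial of $\psi$ at $x_Q$ of degree $N-2$, then
$\langle b_Q,\psi\rangle=\langle f-c_Q,\eta_Q(\psi-T)\rangle$. Together with \eqref{e-test}, this gives
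the block estimate. Since $4Q\subset\Omega$, $m_Q\ls\omega_\Omega$ and $\Omega^\complement\ne\emptyset$,
Lemma \ref{l-sum} gives both the convergence of the series and the bound for $M_Nb$.

Fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$. If $B(x,t)\subset\Omega$, then
$|g*\varphi_t(x)|\ls\alpha$, because $g=\sum_Qc_Q\eta_Q$ in $\Omega$. Otherwise, $B(x,t)$ contains a
point $z\notin\Omega$, and (M2) gives $|g*\varphi_t(x)|\ls M_Nf(z)+M_Nb(z)\ls\alpha$. Letting $t\to0$,
we conclude that $g\in L^\infty$ and $\|g\|_{L^\infty}\ls\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-inf}]
(i)$\Rightarrow$(ii). Fix $L>d$, and let $N>d+1$ be so large that (M4) holds. By Lemma \ref{l-sum}
and \eqref{e-om}, $H_X$ contains every $C_c^\infty$ function with vanishing moments up to order $N-2$.

Let $f\in\cs'$ and $\alpha>0$ satisfy $e:=\|(M_Nf-\alpha)_+\|_X<\infty$. For $k\ge1$, the set
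$O_k:=\{M_Nf>2^k\alpha\}$ satisfies $|O_k|_X\le2^{1-k}e/\alpha$. Put
$$\Omega:=\{M_{N-1}f>2C_0\alpha\}.$$
If $x\in\Omega$, then (M4) provides a ball $B$ with $\inf_BM_Nf>2\alpha\,m_B(x)^{-L}$. Choose $k\ge1$
with $2^{k-1}\le m_B(x)^{-L}<2^k$. Then $B\subset O_k$ and $x\in2^{k/L}B$. By \eqref{e-ar} and \eqref{e-d},
$$|\Omega|_X\ls\Big[\sum_{k\ge1}\big(2^{kd/L}|O_k|_X\big)^\nu\Big]^{1/\nu}\ls e/\alpha.$$
Write $f=g+b$ as in Lemma \ref{l-cz}; if $\Omega=\rn$, take $g:=0$ and $b:=f$. Then
$\|g\|_{L^\infty}\ls\alpha$, so $M_Nb\le M_Nf+C\alpha$. We use this bound on $\Omega$ and
Lemma \ref{l-cz} on $\Omega^\complement$, and obtain
$$M_Nb\ls(M_Nf-\alpha)_++\alpha\,\omega_\Omega^{N-1}\quad\text{on }\rn.$$
By \eqref{e-om}, $\|b\|_{H_X}\ls e$. Thus
$$E(C\alpha,f;H_X,L^\infty)\ls E(\alpha,M_Nf;X,L^\infty),$$
which gives one inequality between the $K$-functionals. The other follows from
$M_N(f_0+f_1)\le M_Nf_0+C\|f_1\|_{L^\infty}$.

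(ii)$\Rightarrow$(iii). The identity follows from \eqref{e-lat}. If $0\ne f\in H_X$, then (M1) gives
$M_Nf\ge c(1+|\cdot|)^{-n-N}$ for some $c>0$. On the other hand, by the Taylor formula,
\begin{equation}\label{e-decay}
M_Na\le C_{(a)}(1+|\cdot|)^{-n-N}
\end{equation}
for every $a\in C_c^\infty$ with vanishing moments up to order $N-1$. Hence such functions lie in
$H_X\cap L^\infty$, and the spaces in (iii) are non-zero.

(iii)$\Rightarrow$(iv) is clear, since $L^\infty\subset\BMO$.

(iv)$\Rightarrow$(i). Fix a real non-zero $a\in C_c^\infty(B(0,1))$ with vanishing moments up to order
$N-1$. For finitely many disjoint balls $B_j$, put
$$a_j:=a\Big(\frac{\cdot-x_{B_j}}{\ell_{B_j}}\Big),\quad f:=\sum_ja_j,\quad m:=\max_jm_{B_j},\quad
V_k:=\Big|\bigcup_j2^kB_j\Big|_X.$$
Since $H_{X^{p,q}}\ne\{0\}$, (M1) and \eqref{e-decay} show that $f\in H_{X^{p,q}}$. By
Lemma \ref{l-sum}, $M_Nf\ls m^{N-1}$. Here and below, the constants do not depend on the balls.

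Suppose that $f=f_0+f_1$ with $\|f_1\|_{\BMO}\le c_0$. As $\int a_j=0$, we have
$|\langle f_1,a_j\rangle|\ls c_0|B_j|$, while $\langle f,a_j\rangle\sim|B_j|$. So, for a small fixed
$c_0$, $|\langle f_0,a_j\rangle|\gtrsim|B_j|$ for all $j$. Then (M1) gives $M_Nf_0\gtrsim m^{n+N}$.
By \eqref{e-E} and (iv),
$$\Lambda:=\sup_{k\ge1}2^{-k(n+N)}V_k\ls\|m^{n+N}\|_X\ls E(c_0,f;H_X,\BMO)\ls\|M_Nf\|_{X^{p,q}}^p<\infty.$$
The condition on $N$ ensures that $\epsilon:=N-1-(n+N)/p>0$. Since
$\{m>2^{-k}\}\subset\bigcup_j2^kB_j$, we obtain, uniformly in $k_0\ge1$,
$$\Lambda^{1/p}\ls\|m^{N-1}\|_{X^{p,q}}\ls\big\|\{2^{-k(N-1)}V_k^{1/p}\}_{k\ge1}\big\|_{\ell^q}
\ls V_{k_0}^{1/p}+2^{-\epsilon k_0}\Lambda^{1/p}.$$
Fix $k_0$, independent of the balls, so large that the last term can be absorbed. Then
$\Lambda\ls V_{k_0}$ and, in particular, $V_{k_0+3}\ls V_{k_0}$.

Now let $\{B_i'\}$ be any finite family of balls. By the Vitali covering lemma, it has a disjoint
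subfamily $\{B_j'\}_{j\in J}$ with $\bigcup_i2B_i'\subset\bigcup_{j\in J}8B_j'$. Taking
$B_j:=2^{-k_0}B_j'$, we find that
$$\Big|\bigcup_i2B_i'\Big|_X\le V_{k_0+3}\ls V_{k_0}\le\Big|\bigcup_iB_i'\Big|_X.$$
Thus $X$ is doubling, and Theorem \ref{t-inf} is proved.
\end{proof}

\subsection{Interpolation between $H_X$ and BMO}

We say that $(H_X,\BMO)_{\theta,q}=H_{X^{p,q}}$ \emph{modulo constants} if the left-hand side consists
of the distributions $f+c$ with $f\in H_{X^{p,q}}$ and $c\in\mathbb C$, and
$\|f+c\|_{\theta,q}\sim\|f\|_{H_{X^{p,q}}}$.

\begin{theorem}\label{t-bmo}
For any ball quasi-Banach function space $X$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $X\in A_\infty$.
\item[\rm(ii)] For all sufficiently large $N$ and all $\theta$ and $q$, $H_{X^{p,q}}\ne\{0\}$ and
$$(H_X,\BMO)_{\theta,q}=H_{X^{p,q}}\quad\text{modulo constants}.$$
\item[\rm(iii)] The conclusion of {\rm(ii)} holds for one pair $(\theta,q)$ and all sufficiently large $N$.
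\end{itemize}
\end{theorem}

We first prove an estimate of John--Nirenberg type.

\begin{lemma}\label{l-jn}
Let $X\in A_\infty$, $\rho>1$, $f\in H_X$ and $\|f\|_{\BMO}\le3$. Then
$$|\{M_Nf>s\}|_X\ls\min\{s^{-1},s^{-\rho}\}\|f\|_{H_X},\qquad s>0.$$
\end{lemma}

\begin{proof}
Only $s>1$ needs a proof. The open set $\Omega:=\{M_Nf>1\}$ satisfies $|\Omega|_X\le\|f\|_{H_X}$, so
$\Omega\ne\rn$. Let $x\in Q\in\cw(\Omega)$ and $\varphi\in\cf_N$. For $t\ge\ell_Q$, (M2) gives
$|f*\varphi_t(x)|\ls1$. Taking $t=\ell_Q$ and a fixed non-negative bump $\varphi$, and using
$\|f\|_{\BMO}\le3$, we see that the mean $f_Q$ of $f$ over $Q$ satisfies $|f_Q|\ls1$. For $t<\ell_Q$,
$$|f*\varphi_t(x)|\ls|f_Q|+\cm\big((f-f_Q)\mathbf 1_{2Q}\big)(x)
+\int_{(2Q)^\complement}\frac{\ell_Q|f(y)-f_Q|}{|x-y|^{n+1}}\,dy,$$
and the last integral is $O(\|f\|_{\BMO})$. Hence $M_Nf\ls1+\cm((f-f_Q)\mathbf 1_{2Q})$ on $Q$. By the
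John--Nirenberg inequality, $\|M_Nf\|_{L^u(Q)}\ls|Q|^{1/u}$ for every $u\in(1,\infty)$. Now apply
Lemma \ref{l-a}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bmo}]
(i)$\Rightarrow$(ii). By Theorem \ref{t-inf}, $H_{X^{p,q}}$ is non-zero and embeds into
$(H_X,\BMO)_{\theta,q}$. Conversely, let $f$ belong to the latter space and let $\tau>0$. By
\eqref{e-E}, there are decompositions $f=b_i+g_i$, $i\in\zz$, with $\|g_i\|_{\BMO}\le2^i$ and
$$\|\{2^iv_i^{1/p}\}_i\|_{\ell^q}\ls\|f\|_{\theta,q}+\tau,\qquad
v_i:=2^{-i}\big(\|b_i\|_{H_X}+\|b_{i+1}\|_{H_X}\big).$$
The functions $f_i:=2^{-i}(b_i-b_{i+1})=2^{-i}(g_{i+1}-g_i)$ satisfy $\|f_i\|_{\BMO}\le3$ and
$\|f_i\|_{H_X}\ls v_i$. Lemma \ref{l-jn} with $\rho=2p$ and Lemma \ref{l-layer} give
$$\Big\|\sum_i2^iM_Nf_i\Big\|_{X^{p,q}}\ls\|f\|_{\theta,q}+\tau.$$
By (M2), $\widetilde f:=\sum_i2^if_i$ converges in $\cs'$, and $\|\widetilde f\|_{H_{X^{p,q}}}$ obeys
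the same bound. Next,
$$f-\sum_{i=-k}^{k-1}2^if_i=g_{-k}+b_k.$$
As $k\to\infty$, we have $\|b_k\|_{H_X}=O(2^{k(1-p)})\to0$, and $\nabla g_{-k}\to0$ in the sense of
distributions. So $f-\widetilde f$ is a constant. Since $|\rn|_X=\infty$, the space $H_{X^{p,q}}$
contains no non-zero constant. Thus $\widetilde f$ does not depend on $\tau$, and we let $\tau\to0$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). By Theorem \ref{t-inf}, $X$ is doubling. Fix a large $N>d+1$. Let $\cq$, $E$ and
a small $\delta$ be as in Definition \ref{d-cond}(ii), with $|E|>0$. Let $U$ be the union of the
interiors of the cubes $3Q$, $Q\in\cq$. If a ball $B$ meets both $U^\complement$ and $Q\in\cq$, then
$Q\subset CB$. Hence $\cm\mathbf 1_E\ls\delta$ on $U^\complement$. Put
$$h:=\log^+(\delta^{-1}\cm\mathbf 1_E),\qquad\Lambda:=\log(1/\delta).$$
Then $0\le h\le\Lambda$, and $h=\Lambda$ almost everywhere on $E$. By Coifman and Rochberg \cite{CR},
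$\cm([\cm\mathbf 1_E]^{1/2})\ls[\cm\mathbf 1_E]^{1/2}$ and $\|h\|_{\BMO}\ls1$, with dimensional
constants. Since $h\le2[\delta^{-1}\cm\mathbf 1_E]^{1/2}$, we get $M_{N-1}h\ls\cm h\ls1$ on $U^\complement$.

Lemma \ref{l-cz} now gives $h=g+b$ with $\|g\|_{L^\infty}\ls1$. Therefore $\|b\|_{\BMO}\ls1$,
$|b|\ls\Lambda$ and $M_Nb\ls\Lambda\omega_U^{N-1}$ on $\rn$. If $\delta$ is small, then also
$|b|\ge\Lambda/2$ almost everywhere on $E$. In particular, $b\in H_X\cap L^\infty\subset H_{X^{p,q}}$.
By (M3), (iii) and \eqref{e-om},
$$\Lambda|E|_X^{1/p}\ls\|b\|_{H_{X^{p,q}}}\ls\|b\|_{\theta,q}
\ls\|b\|_{H_X}^{1-\theta}\|b\|_{\BMO}^\theta\ls(\Lambda|U|_X)^{1/p}.$$
With \eqref{e-d}, this shows that $\varepsilon_X(\delta)\ls[\log(1/\delta)]^{1-p}\to0$, which proves
Theorem \ref{t-bmo}.
\end{proof}

\subsection{Interpolation between $H_{X_0}$ and $H_{X_1}$}

\begin{theorem}\label{t-pair}
Let $X_0$ and $X_1$ be ball quasi-Banach function spaces on which $\cm^{(r)}$ is bounded for some
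$r>0$. Then, for all sufficiently large $N$,
\begin{equation}\label{e-pair}
K(t,f;H_{X_0},H_{X_1})\sim K(t,M_Nf;X_0,X_1),\qquad t>0,\ f\in\cs'.
\end{equation}
Consequently, $(H_{X_0},H_{X_1})_{\theta,q}=H_{(X_0,X_1)_{\theta,q}}$ for all $\theta$ and $q$.
\end{theorem}

Doubling alone is not enough here; see Theorem \ref{t-w}(iii).

\begin{proof}
The estimate $\gtrsim$ follows from the sublinearity of $M_N$. For the converse, let
$M_Nf\le h_0+h_1$ almost everywhere, with $0\le h_k\in X_k$. Put $G_k:=\cm^{(r)}h_k$ and
$\widetilde G_k:=\cm^{(r)}G_k$. It suffices to find a decomposition
$$f=f_0+f_1\quad\text{with}\quad M_Nf_k\ls\widetilde G_k,\quad k=0,1.$$
Let $N$ be so large that $\sigma:=(N-1)/n>1/r$ and (M4) holds with $L=n/r$. For any ball $B$ and any
$x$, we have $\inf_BM_Nf\ls m_B(x)^{-n/r}[G_0(x)+G_1(x)]$. So $M_{N-1}f\ls G_0+G_1$. Consider the open sets
$$\Omega_i^k:=\{G_k>2^i\},\qquad\Omega_i:=\Omega_i^0\cup\Omega_i^1.$$
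Since $\cm\mathbf 1_{\Omega_i^k}\le\min\{1,(2^{-i}\widetilde G_k)^r\}$,
\begin{equation}\label{e-geo}
\sum_{i\in\zz}2^i\big(\cm\mathbf 1_{\Omega_i^k}\big)^\sigma\ls\widetilde G_k.
\end{equation}

The set $I:=\{i:\Omega_i\ne\rn\}$ is either $\zz$ or of the form $\{i\ge i_0\}$. For $i\in I$, write
$f=g_i+b_i$ by Lemma \ref{l-cz}, with $\Omega=\Omega_i$ and $\alpha=C2^i$. At a point where all $G_k$
and $\widetilde G_k$ are finite, we have $M_Nb_i\ls2^i(\cm\mathbf 1_{\Omega_i})^\sigma$ for large $i$.
This tends to $0$ by \eqref{e-geo}. Hence
$$f=g_*+\sum_{i\in I}(b_i-b_{i+1})\quad\text{in }\cs',$$
where $g_*:=0$ if $I=\zz$, and $g_*:=g_{i_0}$ otherwise.

We split $b_i-b_{i+1}$ into atoms in the classical way \cite[Chapter III]{St}. Let $Q\in\cw(\Omega_i)$.
We claim that $M_{N-1}(\eta_Qf)\ls2^i$ on $\Omega_{i+1}^\complement$. Indeed, let
$x\notin\Omega_{i+1}$ and $\varphi\in\cf_{N-1}$. If $t\le\ell_Q$, then $\eta_Q(x-t\,\cdot)\varphi$ lies
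in a fixed multiple of $\cf_{N-1}$, so $|(\eta_Qf)*\varphi_t(x)|\ls M_{N-1}f(x)\ls2^i$. If $t>\ell_Q$,
the same bound follows from \eqref{e-test}. Thus Lemma \ref{l-cz} applies to $\eta_Qf$ and
$\Omega_{i+1}$, and gives $\eta_Qf=g^Q+\sum_{R\in\cw(\Omega_{i+1})}b_R^Q$. Define
$$a_Q:=g^Q-c_Q\eta_Q=b_Q-\sum_Rb_R^Q.$$
The first expression shows that $|a_Q|\ls2^i$.

If $b_R^Q\ne0$, then there is a point $y\in2R\cap2Q$, and
$$\operatorname{diam}(2R)\le\tfrac14\dist(y,\Omega_{i+1}^\complement)
\le\tfrac14\dist(y,\Omega_i^\complement)\sim\ell_Q.$$
So each $R$ occurs for a bounded number of cubes $Q$. Moreover, for a dimensional constant $A$, the
function $a_Q$ is supported in $\{z\in AQ:\dist(z,\Omega_i^\complement)\sim\ell_Q\}$. It follows that
$\sum_Q|a_Q|\ls2^i$, and the second expression for $a_Q$ shows that it has vanishing moments up to
order $N-2$. By linearity, $\sum_Qb_R^Q$ is the piece of $b_{i+1}$ attached to $R$. The double series
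$\sum_{Q,R}b_R^Q$ converges absolutely on each test function, by Lemma \ref{l-sum}. Therefore
$\sum_Qa_Q=b_i-b_{i+1}$.

Now assign to each $Q\in\cw(\Omega_i)$ one index $k\in\{0,1\}$ with $|Q\cap\Omega_i^k|\ge|Q|/2$. Then
$m_Q^n\ls\cm\mathbf 1_{\Omega_i^k}$. Let $u_i^k$ be the sum of the $a_Q$ with index $k$. By Lemma \ref{l-sum},
$$M_Nu_i^k\ls2^i\big(\cm\mathbf 1_{\Omega_i^k}\big)^\sigma.$$
By \eqref{e-geo} and (M2), $f_k:=\sum_{i\in I}u_i^k$ converges in $\cs'$ and
$M_Nf_k\ls\widetilde G_k$. Also, $f=g_*+f_0+f_1$.

Finally, if $I\ne\zz$, then $\Omega_{i_0-1}=\rn$. So, for some $k$, the set $\Omega_{i_0-1}^k$ occupies
at least half of $B(0,j)$ for infinitely many integers $j$. For this $k$, we have
$\widetilde G_k\gtrsim2^{i_0}\gtrsim M_Ng_*$ everywhere, and we add $g_*$ to $f_k$.
\end{proof}

\section{The Littlewood--Paley $g_\lambda^*$-function characterization}\label{s4}

As in \cite{WYYZ}, fix $\phi\in\cs$ such that $\int\phi=0$ and, for each $\xi\ne0$,
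$\widehat\phi(t\xi)\ne0$ for some $t>0$. For $\lambda>0$ and a measurable function $F$ on
$\rn\times(0,\infty)$, let
\begin{align*}
\ca F(x)&:=\Big[\iint_{|x-y|<t}|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big]^{1/2},\\
\cg_\lambda F(x)&:=\Big[\iint\Big(1+\frac{|x-y|}t\Big)^{-\lambda n}|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big]^{1/2}.
\end{align*}
For $F(y,t):=f*\phi_t(y)$, these are the Lusin area function $S(f)$ and the function $g_\lambda^*(f)$.
Clearly $S(f)\ls g_\lambda^*(f)$.

A distribution $f$ \emph{vanishes weakly at infinity} if $f*\varphi_t\to0$ in $\cs'$ as $t\to\infty$,
for every $\varphi\in\cs$. We say that $T\in\{S,g_\lambda^*\}$ \emph{characterizes} $WH_X$ if $WH_X$
consists exactly of those $f\in\cs'$ which vanish weakly at infinity and satisfy $T(f)\in WX$, and if
$\|f\|_{WH_X}\sim\|T(f)\|_{WX}$ for such $f$.

\begin{definition}
With the supremum taken over all non-empty finite families $\cq$ of disjoint dyadic cubes, let
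$$\gamma_X(k):=\sup_{\cq}\frac{\|(\sum_{Q\in\cq}\mathbf 1_{2^kQ})^{1/2}\|_{WX}}{|\bigcup_{Q\in\cq}Q|_X},
\qquad\lambda_X:=\limsup_{k\to\infty}\frac{2\log_2\gamma_X(k)}{nk}.$$
\end{definition}

Dividing one dyadic cube into $2^{kn}$ equal cubes, we see that $\gamma_X(k+1)\ge2^{kn/2}$. Thus
$\lambda_X\ge1$.

\begin{theorem}\label{t-g}
Let $X\in A_\infty$ and $\lambda\in(0,\infty)$. Then $\lambda_X<\infty$, and the following statements
are equivalent.
\begin{itemize}
\item[\rm(i)] $\lambda>\lambda_X$.
\item[\rm(ii)] $\|\cg_\lambda F\|_{WX}\ls\|\ca F\|_{WX}$ for all measurable $F$.
\item[\rm(iii)] $\|g_\lambda^*(f)\|_{WX}\ls\|S(f)\|_{WX}$ for all $f\in\cs$.
\end{itemize}
If $X$ satisfies Assumption \ref{as} and $N$ is sufficiently large, they are also equivalent to
\begin{itemize}
\item[\rm(iv)] $g_\lambda^*$ characterizes $WH_X$.
\end{itemize}
\end{theorem}

\begin{remark}
Suppose, as in \cite{WYYZ}, that $\cm$ is bounded on $X^{1/r}(\ell^u)$ for all $r<p_-$ and $u>1$. Let
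$\lambda>\max\{1,2/p_-\}$. Since $\mathbf 1_{2^kQ}\ls(2^{kn}\cm\mathbf 1_Q)^\lambda$, the choice
$r=2/\lambda$, $u=\lambda$ gives $\gamma_X(k)\ls2^{kn\lambda/2}$. Hence
$\lambda_X\le\max\{1,2/p_-\}$. Remark \ref{r-ex} shows that this inequality can be strict.
\end{remark}

The proof of Theorem \ref{t-g} occupies four lemmas. The reduction of $g_\lambda^*$ to a
Marcinkiewicz-type sum goes back to Fefferman \cite{F}, and the splitting of $F$ follows Coifman, Meyer
and Stein \cite{CMS}.

\begin{lemma}\label{l-marc}
Let $X\in A_\infty$. Then $\lambda_X<\infty$. If $\lambda>\lambda_X$, there is an $\epsilon\in(0,1)$ such
that, for both values $\rho=(1\pm\epsilon)/2$, any family $\cq$ of disjoint dyadic cubes and any $s>0$,
$$\Big|\Big\{\sum_{Q\in\cq}m_Q^{\lambda n}>s\Big\}\Big|_X\ls s^{-\rho}\Big|\bigcup_{Q\in\cq}Q\Big|_X.$$
\end{lemma}

\begin{proof}
We may assume that $\cq$ is finite. Let $V:=|\bigcup_QQ|_X$ and $\Sigma_k:=\sum_Q\mathbf 1_{2^kQ}$. The
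function $\Sigma_k$ vanishes outside the union $U$ of the interiors of the cubes $2^{k+1}Q$, and
$|U|_X\ls2^{kd}V$.

If $2^kQ$ meets $P\in\cw(U)$, then $2^k\ell_Q\ls\ell_P$, and so $Q\subset CP$. Thus, for $h\ge0$,
$$\int_P\Sigma_kh\le\sum_{Q\subset CP}\int_{2^kQ}h\ls2^{kn}\int_{CP}\cm h.$$
By duality, $\|\Sigma_k\|_{L^u(P)}\ls2^{kn}|P|^{1/u}$ for all $u\in(1,\infty)$. Lemma \ref{l-a}(ii) gives
\begin{equation}\label{e-crude}
|\{\Sigma_k>s\}|_X\ls2^{kd}\min\{1,2^{kn}/s\}V.
\end{equation}
In particular, $\gamma_X(k)\ls2^{k(d+n/2)}$ and $\lambda_X<\infty$.

Let $\lambda_X<\lambda'<\lambda''<\lambda$. By the definition of $\lambda_X$,
$$|\{\Sigma_k>s\}|_X\ls(2^{kn\lambda'}/s)^{1/2}V.$$
Take the geometric mean of this bound, with weight $1-\epsilon$, and of either bound in \eqref{e-crude},
with weight $\epsilon$. For small $\epsilon$, we get
$$|\{\Sigma_k>s\}|_X\ls(2^{kn\lambda''}/s)^\rho V,\qquad\rho=(1\pm\epsilon)/2.$$
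Since $\sum_Qm_Q^{\lambda n}\ls\sum_{k\ge0}2^{-kn\lambda}\Sigma_k$, the set in the lemma is covered by
the sets $\{\Sigma_k>cs2^{kn(\lambda+\lambda'')/2}\}$, $k\ge0$. It remains to sum by \eqref{e-ar}.
\end{proof}

\begin{lemma}\label{l-tent}
If $X\in A_\infty$ and $\lambda>\lambda_X$, then $\|\cg_\lambda F\|_{WX}\ls\|\ca F\|_{WX}$.
\end{lemma}

\begin{proof}
Let $\ca F\in WX$, and let $\delta_1$ be as in Lemma \ref{l-a}(iii). Put $O_i:=\{\ca F>2^i\}$ and
$$T_i:=\{(y,t):|B(y,t)\setminus O_i|\le\delta_1|B(y,t)|\},\qquad\Omega_i:=\bigcup_{(y,t)\in T_i}B(y,t).$$
Then $|\Omega_i|_X\ls|O_i|_X<\infty$, so $\Omega_i\ne\rn$. The sets $T_i$ decrease and have empty
intersection, because $\ca F<\infty$ almost everywhere. If $(y,t)\notin\bigcup_iT_i$, then $\ca F$
vanishes on a subset of $B(y,t)$ of proportion at least $\delta_1$. By the Fubini theorem, $F=0$ almost
everywhere off $\bigcup_iT_i$. Hence
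$$\cg_\lambda F\le\sum_i2^i\cg_\lambda F_i,\qquad F_i:=2^{-i}F\mathbf 1_{T_i\setminus T_{i+1}}.$$
The measures $d\mu_i:=|F_i|^2\,dy\,dt/t$ are uniformly Carleson measures. Indeed, for any ball $B$,
$$\mu_i(B\times(0,\ell_B))\ls4^{-i}\int_{2B\setminus O_{i+1}}(\ca F)^2\ls|B|.$$

Write $(\cg_\lambda F_i)^2=\sum_{Q\in\cw(\Omega_i)}P_Q$, where
$$P_Q(x):=\int_{Q\times(0,\infty)}t^{-n}\Big(1+\frac{|x-y|}t\Big)^{-\lambda n}d\mu_i(y,t).$$
Only $t\ls\ell_Q$ contributes, since $B(y,t)\subset\Omega_i$ on $T_i$. As $\lambda>1$, it follows that
$P_Q\ls m_Q^{\lambda n}$ off $2Q$. Moreover, for $h\ge0$, the Carleson inequality
\cite[Chapter II]{St} gives
$$\int_\rn P_Qh\ls\int_{Q\times(0,C\ell_Q)}\inf_{B(y,t)}\cm h\ d\mu_i(y,t)\ls\int_{C'Q}\cm h.$$
So $\|P_Q\|_{L^u}\ls|Q|^{1/u}$ for all $u\in(1,\infty)$. Now
$$(\cg_\lambda F_i)^2\ls\sum_Q\mathbf 1_{2Q}P_Q+\sum_Qm_Q^{\lambda n}.$$
The first sum vanishes off $\Omega_i$. Each Whitney cube meets a bounded number of cubes $2Q$, all of
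size comparable to its own, so Lemma \ref{l-a}(ii) applies to this sum. Lemma \ref{l-marc} applies to
the second sum. We obtain
$$|\{\cg_\lambda F_i>s\}|_X\ls\min\{s^{-(1-\epsilon)},s^{-(1+\epsilon)}\}|O_i|_X.$$
Lemma \ref{l-layer} with $p=1$ and $q=\infty$ completes the proof.
\end{proof}

Let $Z:=(WX)^{1/2}$, so that $\|h\|_Z=\||h|^{1/2}\|_{WX}^2$. Below, $\{a_Q\}$ is an arbitrary family of
non-negative numbers indexed by the dyadic cubes. Let $\Delta(k)$ be the best constant in
$$\Big\|\sum_Qa_Q\mathbf 1_{Q^{(k)}}\Big\|_Z\le\Delta(k)\Big\|\sum_Qa_Q\mathbf 1_Q\Big\|_Z.$$
Clearly $\Delta(k+l)\le\Delta(k)\Delta(l)$. The next lemma excludes the endpoint $\lambda=\lambda_X$ by
an iteration, in the spirit of the self-improvement of maximal inequalities in \cite{LO}.

\begin{lemma}\label{l-disc}
Let $X\in A_\infty$ and $\lambda>0$. The inequality
\begin{equation}\label{e-disc}
\Big\|\sum_Qa_Qm_Q^{\lambda n}\Big\|_Z\ls\Big\|\sum_Qa_Q\mathbf 1_Q\Big\|_Z
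\end{equation}
holds if and only if $\lambda>\lambda_X$. In this case, $\Delta(k)\ls2^{kn\lambda}$.
\end{lemma}

\begin{proof}
If $\lambda>\lambda_X$, apply Lemma \ref{l-tent} to
$|F|^2:=\sum_Qa_Q\mathbf 1_{\frac12Q\times(\ell_Q/8,\ell_Q/4)}$.

Conversely, assume \eqref{e-disc}. Since
$\sum_{k\ge0}2^{-kn\lambda}\mathbf 1_{Q^{(k)}}\ls m_Q^{\lambda n}$, replacing each $\mathbf 1_Q$ by
$\sum_{k\ge0}2^{-kn\lambda}\mathbf 1_{Q^{(k)}}$ increases $\|\sum_Qa_Q\mathbf 1_Q\|_Z$ by at most a
constant factor. Doing this twice, we find that
$$\Big\|\sum_{k\ge0}(k+1)2^{-kn\lambda}\sum_Qa_Q\mathbf 1_{Q^{(k)}}\Big\|_Z\ls\Big\|\sum_Qa_Q\mathbf 1_Q\Big\|_Z.$$
Hence $\Delta(k)\ls2^{kn\lambda}/(k+1)$, and $\Delta(k_0)<2^{k_0n\lambda}$ for some $k_0$. By
submultiplicativity, $\Delta(k)\ls2^{kn\lambda'}$ for some $\lambda'<\lambda$. Finally,
$\mathbf 1_{2^kQ}\ls m_{Q^{(k)}}^{\lambda n}$, so \eqref{e-disc} gives
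\begin{equation}\label{e-anc}
\Big\|\sum_{Q\in\cq}\mathbf 1_{2^kQ}\Big\|_Z\ls\Big\|\sum_{Q\in\cq}\mathbf 1_{Q^{(k)}}\Big\|_Z.
\end{equation}
Thus $\gamma_X(k)^2\ls\Delta(k)$, and $\lambda_X\le\lambda'<\lambda$.
\end{proof}

The last lemma is a consequence of the following theorem of Chang et al. \cite[Subsection 4.1]{CWYZ};
see \cite{ADR} for an analogue on the circle.

\emph{Let $Y$ be a ball quasi-Banach function space and $0<\vartheta<s_0\le1$. Suppose that
$\cm^{(\vartheta)}$ is bounded on $Y(\ell^{s_0})$, that $Y^{1/s_0}$ is a ball Banach function space, and
that $\cm^{((q_0/s_0)')}$ is bounded on $(Y^{1/s_0})'$ for some $q_0\in(1,\infty]$. Then $f\in H_Y$ if and
only if $f$ vanishes weakly at infinity and $S(f)\in Y$, and in this case $\|f\|_{H_Y}\sim\|S(f)\|_Y$.}

In \cite{CWYZ}, $H_Y$ is defined by a Peetre-type maximal function. For large $N$ this gives the same
space, by \cite[Theorem 3.1]{SHYY}.

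\begin{lemma}\label{l-area}
Under Assumption \ref{as}, $S$ characterizes $WH_X$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $s$ and $\mathcal R$ be as in Remark \ref{r-as}. Take $0<s_0<\min\{1,s\}$ and $u:=s/s_0>1$. Put
$\|h\|_V:=\sup_{w\in\mathcal R}\|h\|_{L^{u,\infty}(w)}$, using the usual Banach norm on
$L^{u,\infty}(w)$. Then $V$ is a ball Banach function space and, by \eqref{e-rdf}, $Y:=V^{s_0}$ equals
$WX$. We check the two maximal hypotheses for $Y$.

The weighted Fefferman--Stein inequality \cite{AJ} and Marcinkiewicz interpolation show that $\cm$ is
bounded on $L^{2u,\infty}(w;\ell^2)$, uniformly in $w\in\mathcal R$. This is the first hypothesis, with
$\vartheta=s_0/2$.

Next, let $Th:=\sum_j\mathbf 1_{E_j}|B_j|^{-1}\int_{B_j}h$, with finitely many balls $B_j$ and disjoint
sets $E_j\subset B_j$. For $v\in(1,\infty)$, we have $w^{1-v'}\in A_{v'}$ and $|Th|\le\cm h$. So the
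adjoint $T^*$ is bounded on $L^v(w)$, uniformly in $T$ and $w\in\mathcal R$. By interpolation, $T^*$ is
uniformly bounded on $V$. Hence $T$ is uniformly bounded on $V'$, and so $\cm$ is bounded on $V'$. Each
$h\in V'$ then has a Rubio de Francia majorant of comparable norm and with bounded $A_1$ constant. By
the reverse H\"older inequality, $\cm^{(\tau)}$ is bounded on $V'$ for all $\tau>1$ close to $1$. This
is the second hypothesis, with $q_0=s_0\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-g}]
Lemma \ref{l-marc} gives $\lambda_X<\infty$, Lemma \ref{l-tent} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is trivial. Under Assumption \ref{as}, Lemma \ref{l-area} gives
(ii)$\Rightarrow$(iv)$\Rightarrow$(iii). It remains to deduce (i) from (iii). By Lemma \ref{l-disc} and
the Fatou property, it is enough to prove \eqref{e-disc} for finitely supported $\{a_Q\}$.

Let $\psi$ be one Meyer wavelet on $\rn$ \cite{Me}, so that
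$\widehat\psi\in C_c^\infty(\rn\setminus\{0\})$. For $Q=2^{-j}(\kappa+[0,1)^n)$, put
$\psi_Q:=\psi(2^j\cdot-\kappa)$. The functions $|Q|^{-1/2}\psi_Q$ are orthonormal. Let
$f:=\sum_Qa_Q^{1/2}\psi_Q$, and fix $L>n(1+\lambda+\lambda_X)$.

If $|x-y|<t$, then
$$|\psi_Q*\phi_t(y)|\ls\min\{t/\ell_Q,\ell_Q/t\}\,m_Q(x)^L.$$
For $t\le\ell_Q$, this follows from $\int\phi=0$. For $t>\ell_Q$, the vanishing of all moments of $\psi$
gives the stronger bound $(\ell_Q/t)^{L+1}(1+|y-x_Q|/t)^{-L}$. The right-hand sides have a bounded sum
over all $Q$. So the Cauchy--Schwarz inequality and integration over the cone yield
$S(f)^2\ls\sum_Qa_Qm_Q^L$. As $L/n>\lambda_X$, Lemma \ref{l-disc} shows that
\begin{equation}\label{e-up}
\|S(f)\|_{WX}^2\ls\Big\|\sum_Qa_Q\mathbf 1_Q\Big\|_Z.
\end{equation}

By compactness, there is an $A>1$ such that
$D(\xi):=\int_{1/A}^A|\widehat\phi(t\xi)|^2\,dt/t$ is positive on the support of $\widehat\psi$. Let
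$\psi^{(t)}$ have Fourier transform $\widehat\phi(t\cdot)\widehat\psi/D$. For $t\in[1/A,A]$, these
functions form a bounded subset of $\cs$. By the Plancherel theorem,
$$\int_\rn f\,\overline\psi=\int_{1/A}^A\int_\rn(f*\phi_t)\,\overline{\psi^{(t)}}\,dy\,\frac{dt}t.$$
Translating and dilating this identity, and using orthogonality and the Cauchy--Schwarz inequality, we get
$$a_Q\ls\int_{\ell_Q/A}^{A\ell_Q}\int_\rn|f*\phi_t(y)|^2m_Q(y)^L\frac{dy\,dt}{t^{n+1}}.$$
Since $m_Q(x)m_Q(y)\le(1+|x-y|/\ell_Q)^{-1}$ and $L>\lambda n+n$, we have
$$\sum_{\ell_Q=\ell}m_Q(x)^{\lambda n}m_Q(y)^L\ls(1+|x-y|/\ell)^{-\lambda n}.$$
Therefore $\sum_Qa_Qm_Q^{\lambda n}\ls g_\lambda^*(f)^2$. Together with (iii) and \eqref{e-up}, this
proves \eqref{e-disc}, and hence Theorem \ref{t-g}.
\end{proof}

\section{Applications}\label{s5}

\subsection{Morrey, mixed-norm, variable and Orlicz-slice spaces}

Assumption \ref{as} holds for Morrey spaces, mixed-norm Lebesgue spaces, variable Lebesgue spaces with
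globally log-H\"older continuous exponents, and Orlicz-slice spaces, for the usual finite positive
ranges of their exponents; see \cite[Section 5]{CWYZ}. By Remark \ref{r-as}, the conclusions of
Theorems \ref{t-inf}, \ref{t-bmo} and \ref{t-g} hold for all of them, and Theorem \ref{t-pair} applies
to any two of them. No concavity or absolute continuity of the quasi-norm is required. This matters for
Morrey spaces, which in general have neither property.

\subsection{Weighted Lebesgue spaces}

Let $w$ be locally integrable and positive almost everywhere. We write $H_w^p$, $H_w^{p,q}$ and
$WH_w^p$ for the Hardy spaces built on $L^p(w)$, $L^{p,q}(w)$ and $L^{p,\infty}(w)$.

\begin{theorem}\label{t-w}
Let $p\in(0,\infty)$, $\theta\in(0,1)$ and $q\in(0,\infty]$. Each identity below is meant for all
sufficiently large $N$.
\begin{itemize}
\item[\rm(i)] $(H_w^p,L^\infty)_{\theta,q}=H_w^{p/(1-\theta),q}\ne\{0\}$ if and only if $w$ is doubling.
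\item[\rm(ii)] $(H_w^p,\BMO)_{\theta,q}=H_w^{p/(1-\theta),q}\ne\{0\}$ modulo constants if and only if
$w\in A_\infty$.
\item[\rm(iii)] If $w$ is doubling, then \eqref{e-pair} holds for $(X_0,X_1)=(L^1(w),L^1)$ if and only if
$w\in A_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By the Vitali covering lemma, $L^p(w)$ is doubling if and only if $w$ is. Any cube is covered by at
most $2^n$ dyadic cubes of comparable size, so $L^p(w)\in A_\infty$ if and only if $w\in A_\infty$. Thus
(i) and (ii) follow from Theorems \ref{t-inf} and \ref{t-bmo}. The sufficiency in (iii) follows from
Theorem \ref{t-pair}.

Suppose that $w$ is doubling and $w\notin A_\infty$. For each $\delta>0$, there are a cube $Q$ and a
set $F\subset Q$ with $|F|\le\delta|Q|$ and $w(Q\setminus F)\le\delta w(Q)$; see \cite[Chapter V]{St}.
Let $t:=w(Q)/|Q|$ and $B:=B(x_Q,\epsilon\ell_Q)$, where $0<\epsilon<1/2$. Let $f$ be the function $a$ from
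the proof of Theorem \ref{t-inf}, rescaled to $B$. Then
$$M_Nf\ls m_B^{N-1}\ls\mathbf 1_{Q\setminus F}+\mathbf 1_F+\epsilon^{N-1}m_Q^{N-1}.$$
So, for large $N$, $K(t,M_Nf;L^1(w),L^1)\ls(\delta+\epsilon^{N-1})w(Q)$. On the other hand, if
$f=f_0+f_1$, then (M1) gives $M_Nf_k\gtrsim1$ on $B$ for at least one $k$. Hence, with $d$ as in
\eqref{e-d} for $L^1(w)$,
$$K(t,f;H_w^1,H^1)\gtrsim\min\{w(B),t|B|\}\gtrsim\epsilon^{\max\{d,n\}}w(Q).$$
Letting $\delta\to0$ and then $\epsilon\to0$, we see that \eqref{e-pair} fails for large $N$.
\end{proof}

For example, \eqref{e-old} fails for $X=L^1(e^{-|x|}dx)$, although its right-hand side contains
$L^\infty$. Also, there are doubling weights outside $A_\infty$ \cite{FM}. For them, interpolation with
$L^\infty$ gives the expected space and interpolation with BMO does not.

We finally compute $\lambda_X$ for $X=L^p(w)$ with $w\in A_\infty$. This space satisfies
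Assumption \ref{as}, with any $s<p$ such that $w\in A_{p/s}$. If $p\le2$, the subadditivity of
$t\mapsto t^{p/2}$ gives $\gamma_X(k)=\sup_Q[w(2^kQ)/w(Q)]^{1/p}$, so only the doubling order of $w$
matters. For $p>2$, the answer is different.

\begin{theorem}\label{t-wg}
Let $p\in(2,\infty)$, $u:=p/2$ and $w\in A_\infty$. With $R$ and $Q$ dyadic, put
$$\beta_k:=\sup_R\Big\{\sum_{Q:\,Q^{(k)}=R}\Big[\frac{w(R)}{w(Q)}\Big]^{u'-1}\Big\}^{1/u'},
\qquad\lambda_*:=\limsup_{k\to\infty}\frac{\log_2\beta_k}{nk}.$$
Then, for large $N$, $g_\lambda^*$ characterizes $WH_w^p$ if and only if $\lambda>\lambda_*$.
\end{theorem}

\begin{proof}
We show that $\lambda_X=\lambda_*$ for $X=L^p(w)$. Here $Z=L^{u,\infty}(w)$. Testing the definition of
$\Delta(k)$ with $a_Q:=w(Q)^{1-u'}$ on the cubes with $Q^{(k)}=R$, we get $\beta_k\le\Delta(k)$. So
$\lambda_*\le\lambda_X$ by Lemma \ref{l-disc}.

For the converse, let $\mathcal P$ be a set of cubes $Q$ with $Q^{(l)}=R$. By the H\"older inequality,
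\begin{equation}\label{e-count}
\#\mathcal P\le\beta_l\Big[\frac1{w(R)}\sum_{Q\in\mathcal P}w(Q)\Big]^{1/u}.
\end{equation}
In particular, $\beta_l\ge2^{ln}$ and $\lambda_*\ge1$.

Fix $k$ and a finite family $\cq$ of disjoint dyadic cubes, with union $\Omega$. We construct stopping
cubes, starting from the maximal cubes among the $Q^{(k)}$, $Q\in\cq$. The successors of a stopping cube
$R$ are the maximal dyadic cubes $R'\subset R$ for which the ratio of the means of $w$ over $R'$ and
over $R$ lies outside $[1/A,A]$. Those with small mean have total weight at most $w(R)/A$. Those with
large mean have total Lebesgue measure at most $|R|/A$. Since $w\in A_\infty$, we may fix $A$ so that all
successors together carry at most half of $w(R)$. Then, summing over all stopping cubes,
\begin{equation}\label{e-sparse}
\sum_Rw(R)\inf_RG\le2\int_\rn Gw,\qquad G\ge0.
\end{equation}

Let $h\ge0$ have norm one in $L^{u'}(w)$, and let $h^*$ be its dyadic maximal function with respect to
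$w$. Then $\|h^*\|_{L^{u'}(w)}\ls1$ and $\int_{Q^{(k)}}hw\le w(Q^{(k)})\inf_{Q^{(k)}}h^*$.

If there is no stopping cube $R$ with $Q\subset R\subsetneq Q^{(k)}$, then $w(Q^{(k)})\ls2^{kn}w(Q)$.
Such cubes $Q\in\cq$ contribute at most $C2^{kn}w(\Omega)^{1/u}$ to $\sum_Q\int_{Q^{(k)}}hw$.

Otherwise, let $R=Q^{(l)}$ be the largest such stopping cube, and place $Q$ in the class
$\mathcal P_{R,l}$. The means of $w$ over $Q^{(k)}$ and $R^{(1)}$ are comparable and $w$ is doubling, so
$w(Q^{(k)})\ls2^{(k-l)n}w(R)$. By \eqref{e-count}, the H\"older inequality and \eqref{e-sparse}, the
contribution of a fixed $l<k$ is at most a constant times
$$2^{(k-l)n}\beta_l\sum_R\Big[\sum_{Q\in\mathcal P_{R,l}}w(Q)\Big]^{1/u}w(R)^{1/u'}\inf_Rh^*
\ls2^{(k-l)n}\beta_l\,w(\Omega)^{1/u}.$$
Since $\beta_0=1$, duality and \eqref{e-anc} give $\gamma_X(k)^2\ls\sum_{l=0}^k2^{(k-l)n}\beta_l$. As
$\lambda_*\ge1$, it follows that $\lambda_X\le\lambda_*$. Theorem \ref{t-g} completes the proof.
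\end{proof}

\begin{remark}\label{r-ex}
Let $p>2$ and $w(x):=|x_1|^\tau$ with $\tau\ge0$. On a dyadic cube which does not touch $\{x_1=0\}$,
the weight is comparable to a constant. The cubes touching this hyperplane give
$$\beta_k\sim2^{k(n+\tau)/u}\Big[2^{k(n-1)}\sum_{i=1}^{2^k}i^{-\tau(u'-1)}\Big]^{1/u'}.$$
Hence $g_\lambda^*$ characterizes $WH_w^p$ if and only if
$$\lambda>1+\frac1n\Big[\frac{2(1+\tau)}p-1\Big]_+.$$
Here $p_-=p/(1+\tau)$. So this range is strictly larger than $\lambda>\max\{1,2/p_-\}$ whenever $n\ge2$
and $p<2(1+\tau)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADR} E. Abakumov, E. Doubtsov and D. Rutsky, Square function characterization of Hardy-type
spaces, arXiv:2607.21977.

\bibitem{AJ} K. F. Andersen and R. T. John, Weighted inequalities for vector-valued maximal functions
and singular integrals, Studia Math. 69 (1980), 19--31.

\bibitem{A} P. Auscher, Change of angle in tent spaces, C. R. Math. Acad. Sci. Paris 349 (2011), 297--301.

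\bibitem{BL} J. Bergh and J. L\"ofstr\"om, Interpolation Spaces. An Introduction, Springer, 1976.

\bibitem{CWYZ} D.-C. Chang, S. Wang, D. Yang and Y. Zhang, Littlewood--Paley characterizations of
Hardy-type spaces associated with ball quasi-Banach function spaces, Complex Anal. Oper. Theory 14
(2020); arXiv:1911.04953.

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications
to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{CR} R. R. Coifman and R. Rochberg, Another characterization of BMO, Proc. Amer. Math. Soc. 79
(1980), 249--254.

\bibitem{D} L. Diening, Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces,
Bull. Sci. Math. 129 (2005), 657--700.

\bibitem{F} C. Fefferman, Inequalities for strongly singular convolution operators, Acta Math. 124
(1970), 9--36.

\bibitem{FM} C. Fefferman and B. Muckenhoupt, Two nonequivalent conditions for weight functions, Proc.
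Amer. Math. Soc. 45 (1974), 99--104.

\bibitem{FRS} C. Fefferman, N. M. Rivi\`ere and Y. Sagher, Interpolation between $H^p$ spaces: the real
method, Trans. Amer. Math. Soc. 191 (1974), 75--81.

\bibitem{G} L. Grafakos, Modern Fourier Analysis, third edition, Springer, 2014.

\bibitem{H} R. Hanks, Interpolation by the real method between BMO, $L^\alpha$ $(0<\alpha<\infty)$ and
$H^\alpha$ $(0<\alpha<\infty)$, Indiana Univ. Math. J. 26 (1977), 679--689.

\bibitem{KV} H. Kempka and J. Vyb\'iral, Lorentz spaces with variable exponents, Math. Nachr. 287
(2014), 938--954.

\bibitem{LO} A. K. Lerner and S. Ombrosi, A boundedness criterion for general maximal operators, Publ.
Mat. 54 (2010), 53--71.

\bibitem{LYY} J. Liu, D. Yang and W. Yuan, Anisotropic variable Hardy--Lorentz spaces and their real
interpolation, arXiv:1705.05188.

\bibitem{MP} J. M. Martell and C. Prisuelos-Arribas, Weighted Hardy spaces associated with elliptic
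operators. Part I: Weighted norm inequalities for conical square functions, arXiv:1406.6285.

\bibitem{Me} Y. Meyer, Wavelets and Operators, Cambridge University Press, 1992.

\bibitem{R} D. V. Rutsky, Real interpolation of Hardy-type spaces and BMO-regularity, arXiv:1811.10128.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball quasi-Banach function
spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals, Princeton University Press, 1993.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in Math. 1381,
Springer, 1989.

\bibitem{SYY} J. Sun, D. Yang and W. Yuan, Weak Hardy spaces associated with ball quasi-Banach function
spaces on spaces of homogeneous type: decompositions, real interpolation, and Calder\'on--Zygmund
operators, arXiv:2201.09264.

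\bibitem{WYYZ} S. Wang, D. Yang, W. Yuan and Y. Zhang, Weak Hardy-type spaces associated with ball
quasi-Banach function spaces II: Littlewood--Paley characterizations and real interpolation,
arXiv:1906.03653.

\bibitem{ZWYY} Y. Zhang, S. Wang, D. Yang and W. Yuan, Weak Hardy-type spaces associated with ball
quasi-Banach function spaces I: Decompositions with applications to boundedness of
Calder\'on--Zygmund operators, arXiv:1905.02097.

\bibitem{ZYY} C. Zhuo, D. Yang and W. Yuan, Interpolation between $H^{p(\cdot)}(\rn)$ and
$L^\infty(\rn)$: real method, arXiv:1703.05527.

\end{thebibliography}

\end{document}
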